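\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}

\title{The Ulam sequence grows more slowly than $4^{\sqrt{n}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $n$-th Ulam number is eventually at most $c^{\sqrt n}$ for some $c<4$. Kravitz had proved $e^{C\sqrt n}$ with an unspecified $C$. We also find the exact limit of his hypotheses: an infinite set of positive integers containing all of its large unique sums has $n$-th element at most $(4+o(1))^{\sqrt n}$, and $4$ is best possible. Our bound for the Ulam sequence holds for every finite initial set. In this generality the exponent $\sqrt n$ is optimal, even when any finite number of terms is prescribed.
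\end{abstract}

\maketitle

\section{Introduction}

For a set $A$ of positive integers, let $r_A(m)$ count the pairs $a<b$ in $A$ with $a+b=m$. A \emph{seed} is a finite set $S$ of at least two positive integers. Starting from $S$, examine the integers $m>\max S$ in increasing order, and adjoin $m$ when it has exactly one such representation in the set built so far. Call the resulting infinite set $\U(S)$. The \emph{Ulam sequence}~\cite{ulam} $u_1<u_2<\cdots$ lists the elements of $\U(\{1,2\})$:
$$1,2,3,4,6,8,11,13,16,18,26,\ldots.$$

Computations point to linear growth, with density about $0.074$ (see~\cite{shostka} for a recent account), but the proved bounds are very far from this. Cl\'ement and Steinerberger~\cite{CS} obtained an exponential bound with base $1.454$. Kravitz~\cite{kravitz}, with a proof that he credits to ChatGPT, then showed that $u_n\leq e^{C\sqrt n}$ for some unspecified $C$. Our main result is the following.

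\begin{theorem}\label{thm:main}
There is an absolute constant $c<4$ such that $u_n\leq c^{\sqrt n}$ for all sufficiently large $n$. The same holds, with the same $c$, for the $n$-th element of $\U(S)$ for every seed $S$.
\end{theorem}

Kravitz's argument needs the sequence to contain its unique sums, but never needs it to omit anything. The number $4$ is exactly as far as such arguments can go.

\begin{theorem}\label{thm:closed}
Let $A$ be an infinite set of positive integers containing every sufficiently large $m$ with $r_A(m)=1$. Then
$$|A\cap[1,x]|\geq\left(\tfrac14-o(1)\right)(\log_2x)^2,$$
so the $n$-th element of $A$ is at most $(4+o(1))^{\sqrt n}$. Equality holds for $A=\{2^i+2^j: i,j\geq0,\ i+j\text{ odd}\}$.
\end{theorem}

The extremal set has half as many elements as the set of integers with at most two binary ones, which is the example given in~\cite{kravitz}. Related sumsets are the standard small sets without unique sums in $\mathbb F_p$; see~\cite{bedert,CY,HY}.

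We have not lowered the exponent $\sqrt n$ for the seed $\{1,2\}$, and our $c$ is not explicit. Kravitz observed that a qualitatively better bound would have to exploit the omission of multiply represented integers. It turns out that the full Ulam rule from some point on, together with any finite list of initial terms, is still not enough.

\begin{theorem}\label{thm:sparse}
For every $K\geq1$ and every set $F\subseteq[1,K]$ of integers, there are a seed $S$ with $S\cap[1,K]=F$ and a constant $\gamma>0$ such that $|\U(S)\cap[1,x]|\sim\gamma(\log x)^2$. In particular, the $n$-th element of $\U(S)$ is $e^{\Theta(\sqrt n)}$.
\end{theorem}

Thus Theorem~\ref{thm:main}, as a statement about all seeds, is optimal apart from the value of $c$. Theorem~\ref{thm:sparse} also seems to give the first seeds for which $\U(S)$ provably has density zero. Shostka~\cite{shostka} found numerical evidence for such seeds and reports that no proved example was known to him.

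Here is the idea of the upper bounds. Suppose that $A$ has only $O((\log x)^2)$ elements up to $x$, and view it at a random scale. In the limit we see a closed set, each of whose positive points is a sum of at most two limit points. We call the positive limit points \emph{letters}. Every dyadic range contains a letter, and every letter can be added to a letter from half of the lower dyadic ranges. A bilinear count turns these two densities into the constant $1/4$. Equality forces long stretches of the extremal set above, and these are incompatible with Ulam's rule.

\section{Additive-combinatorial input}

We need three facts about difference sets. The first is due to Kravitz.

\begin{proposition}[{\cite[Proposition 2.1]{kravitz}}]\label{prop:cover}
For every finite $S\subseteq\R$ and $0<\delta\leq0.99$, the positive elements of $S-S$ can be covered by $O(\delta^{-1/2}(\log\delta^{-1})^{1/2}|S|)$ intervals of the form $[z,(1+\delta)z)$.
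\end{proposition}

\subsection{A bilinear count}
Like Kravitz's proof of Proposition~\ref{prop:cover}, the next proof telescopes covering numbers. This time the leading constant matters. A set is \emph{$d$-separated} if its distinct points are at least $d$ apart.

\begin{proposition}\label{prop:bilinear}
Let $S,T\subseteq\R$ be finite, and let $N,\ell$ be positive integers. Let $f_j$ be the largest size of a $2^{j+1}$-separated subset of $(S-T)\cap[2^{j+1},2^{j+\ell}]$. Then
$$\frac1{\ell N}\sum_{j=1}^N\sqrt{f_j}\leq\left(1+O(\ell^{-1/2})\right)\frac{\sqrt{|S||T|}}{N}+O\left(\sqrt{\frac{|S|+|T|}{\ell N}}\right).$$
\end{proposition}

\begin{proof}
Put $m:=\lceil\sqrt\ell\rceil$, and translate the dyadic grids by a common uniformly random element of $[0,2^{N+\ell+m})$. Let $K_S(j)$ count the cells of length $2^j$ that meet $S$, and put $\Delta_S(j):=K_S(j)-K_S(j+\ell+m)$. Telescoping gives $\sum_j\Delta_S(j)\leq(\ell+m)|S|$.

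Fix $j$, and call cells of length $2^j$ small and cells of length $2^{j+\ell+m}$ large. Independently of the translation, choose $f_j$ separated differences and one expression $s-t$ for each. Let $f'_j$ be the number of these for which $s,t$ share a large cell. Then $\E f'_j\geq(1-2^{-m})f_j$. Since $f_j'\leq f_j$, it follows that $\E\sqrt{f'_j}\geq(1-2^{-m})\sqrt{f_j}$.

Suppose that a large cell contributes to $f_j'$ and has $u,v,w$ small cells meeting $S,T,S\cup T$, respectively. Then $u,v\geq1$ and $w\geq2$. Each ordered pair of small cells supplies at most one chosen difference, so the contribution is at most $uv\leq(u-1)(v-1)+3(w-1)$. Hence
$$\sqrt{f'_j}\leq\sqrt{\Delta_S(j)\Delta_T(j)}+\sqrt{3\Delta_{S\cup T}(j)}.$$
Sum over $j$, apply Cauchy--Schwarz, and take expectations.
\end{proof}

\subsection{Difference sets at a random scale}\label{sec:loeb}
We take limits in an ultrapower of $\R$, and write $\st$ for the standard part. Fix an infinite hyperinteger $N$. Implied constants are always standard. Put $\sigma(j):=\st(j/N)$, and give the set $\Omega$ of hyperintegers $j$ with $0<\sigma(j)<1$ the Loeb measure~\cite{loeb} induced by normalized counting measure on $\{1,\ldots,N\}$.

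The shift $j\mapsto j+1$ preserves this probability measure, so Birkhoff's ergodic theorem and Poincar\'e's recurrence theorem apply. Let $\mathcal I$ be the $\sigma$-algebra of invariant sets. The function $\sigma$ is invariant and is uniformly distributed on $(0,1)$. For internal $f\geq0$ we have
$$\E\st f\leq\st\Big(\frac1N\sum_{j=1}^Nf(j)\Big).$$
In particular, if $\sum_jf(j)=O(N)$, then $f(j)$ is finite for almost every $j$.

A number $s$ \emph{lies over} the real number $y$ at scale $j$ if $\st(2^{-j}s)=y$. For an internal set $S$, let $S^{(j)}$ be the closed set of reals over which some element of $S$ lies. The events considered below are Borel conditions on such sets and on the associated measures, so they are measurable. An \emph{octave} is an interval $[2^m,2^{m+1})$. A subset of $(0,\infty)$ is \emph{locally finite} if it meets every octave in a finite set.

\begin{proposition}\label{prop:limit}
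Let $S$ be internal with $|S|=O(N)$. For almost every $j$, the positive limit points of $(S-S)^{(j)}$ form a locally finite set.
\end{proposition}

\begin{proof}
Use the farthest-point ordering of $S$~\cite{gonzalez}, in which each point maximizes its distance to the earlier points. Call this distance $d(u)$, with $d=\infty$ for the first point. Suppose that $s,s'\in S$ are at distance $t>0$. They lie within $t/3$ of two distinct points with $d\geq t/3$. The later of these, say $u$, satisfies $t/3\leq d(u)\leq 2t$ and lies within $2t$ of both $s$ and $s'$.

Fix a standard $R$. For almost every $j$, only finitely many $u$ have $d(u)\in[2^{j-R-2},2^{j+R+1}]$. Thus $(S-S)^{(j)}\cap(2^{-R},2^R)$ is covered by finitely many sets $G-G$, where
$$G=(S-u)^{(j)}\cap[-2^{R+1},2^{R+1}].$$

For standard $n$, let $S_n$ consist of every $n$-th element of $S$ in increasing order. By the first paragraph, $S_n-S_n$ meets $O(N/n)$ octaves. So for almost every $j$, no positive real belongs to $(S_n-S_n)^{(j)}$ for every $n$. But a limit point of $G$ belongs to $(S_n-u)^{(j)}$ for every $n$. Hence $G$ is either finite or has a single limit point $g$. In the second case the limit points of $G-G$ lie in $\pm(G-g)$, which accumulates only at $0$.
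\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:closed}}

Throughout this section, $A$ is an internal set of positive hyperintegers, and $m_0$ is an element of $A$ other than the least one, with $(\log m_0)/N$ infinitesimal. We assume that $A$ contains every $m>m_0$ with $r_A(m)=1$, and that
$$\theta:=\st\left(|A\cap[1,2^N]|/N^2\right)\leq1.$$
We are in the \emph{Ulam case} if also $r_A(a)=1$ for every $a\in A$ above $m_0$.

\begin{proposition}\label{prop:theta}
We have $\theta\geq1/4$, and in the Ulam case $\theta>1/4$.
\end{proposition}

The bound in Theorem~\ref{thm:closed} follows by taking an ultraproduct along a sequence of scales where it would fail. Its sharpness is checked in Appendix~\ref{apdx:closed}. If Theorem~\ref{thm:main} were false, there would be seeds $S_\nu$ and integers $N_\nu\geq\nu\log_2\max S_\nu$ with $|\U(S_\nu)\cap[1,2^{N_\nu}]|\leq(1/4+1/\nu)N_\nu^2$. Their ultraproduct would be in the Ulam case with $\theta\leq1/4$. So it suffices to prove Proposition~\ref{prop:theta}.

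Put $C_j:=A^{(j)}$. Let $\mu_j$ be the measure on $(0,\infty)$ obtained by giving each element of $A$ mass $1/N$ and pushing the resulting Loeb measure forward under $a\mapsto\st(2^{-j}a)$. For standard $k$ we have $\E\mu_j((1,2^k))\leq k\theta$. By invariance,
\begin{equation}\label{eq:mass}
\E\,\mu_j([1,2))\leq\theta.
\end{equation}
Also, almost every $j$ has $|A\cap[2^{j-R},2^{j+R}]|=O(N)$ for every standard $R$. We call such $j$ \emph{regular}.

\subsection{Gaps}
Let $g(a)$ be the distance from $a\in A$ to the preceding element of $A\cup\{0\}$. If $a\geq m_0$, then the sum of $a$ and its predecessor has a unique representation in $A\cap[1,a]$, so the next element of $A$ is at most $2a$. Hence $C_j$ contains $0$ and meets every interval $[z,2z]$.

Let $X>Y$ be elements of $A$ with $X>m_0$. Then $X+Y=a+b$ for some $a>b$ in $A\cup\{0\}$ with $a\neq X$. Considering the cases $a>X$ and $a<X$, we see that
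\begin{equation}\label{eq:dichotomy}
\text{either}\quad X+g(Y)\leq a\leq X+Y,\qquad\text{or}\quad g(X)<b<a\leq X-g(X).
\end{equation}
In the second case $Y=a-(X-b)$ belongs to a difference set. This dichotomy, and the estimate~\eqref{eq:gaps} below, come from~\cite[Lemmas 3.1 and 3.2]{kravitz}.

\begin{lemma}\label{lem:dense}
For almost every $j$, the set $C_j$ contains no interval.
\end{lemma}

\begin{proof}
For $0<\delta\leq1/2$, let $G_\delta:=\{a\in A\cap(m_0,2^N]:g(a)\geq\delta a\}$ and $\lambda:=\delta^{-1}\log\delta^{-1}$. Distinct elements of $G_\delta$ have ratio at least $(1-\delta)^{-1}$, so any interval $[z,z/\delta]$ contains $O(\lambda)$ of them.

Apply~\eqref{eq:dichotomy} to $X,Y\in G_\delta$ with $Y<\delta X$. In the first case each $a$ accounts for $O(\lambda)$ values of $Y$. In the second case apply Proposition~\ref{prop:cover} to $P\cup(X-P)$, where $P=A\cap(\delta X,X)$. We get
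$$|G_\delta\cap(0,X)|\ll\lambda\,|A\cap[X,(1+\delta)X)|+\lambda^{1/2}|A\cap(\delta X,X)|.$$
Sum over all $X\in G_\delta$ but the largest. The intervals $[X,(1+\delta)X)$ are disjoint, and each point lies in $O(\lambda)$ of the intervals $(\delta X,X)$. Hence $|G_\delta|^2\ll\lambda^{3/2}N^2$, so
\begin{equation}\label{eq:gaps}
|G_\delta|\ll\delta^{-4/5}N.
\end{equation}
Summing dyadically, the gaps of $A$ in $[m_0,2^N]$ of relative size less than $\delta$ have total logarithmic length $O(\delta^{1/5}N)$. If the interior of $C_j$ contains a given short closed rational interval $I$, then these gaps cover $2^jI$ for every standard $\delta>0$. This has probability $O_I(\delta^{1/5})$, and hence probability zero.
\end{proof}

Call a positive $y\in C_j$ \emph{left-isolated} if $C_j$ misses some interval $(y-\eps,y)$. By Lemma~\ref{lem:dense}, these points are almost surely dense in $C_j$. For left-isolated $y$ there is a least element $h(y)=h_j(y)$ of $A$ lying over $y$. Moreover $\st(2^{-j}g(h(y)))$ is the distance from $y$ to the preceding point of $C_j$.

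Let $x\neq y$ be left-isolated. A second expression $h(x)+h(y)=a+b$, with $a\ne b$ in $A\cup\{0\}$, yields points $x',y'\in C_j$ with $x'+y'=x+y$. By minimality of $h$, we have $\{x',y'\}\neq\{x,y\}$. We call $\{x',y'\}$ an \emph{alternative} to $\{x,y\}$. If $x',y'$ are also left-isolated, then
\begin{equation}\label{eq:height}
h(x')+h(y')\leq h(x)+h(y),\qquad\text{with strict inequality if }x'=y'.
\end{equation}

\subsection{Letters}
A \emph{letter} is a positive limit point of $C_j$. Let $L_j$ be the set of letters. We drop the subscripts when the scale is fixed.

\begin{lemma}\label{lem:letters}
For almost every $j$, the set $L$ is locally finite and accumulates at $0$, and every positive point of $C$ is a sum of at most two letters.
\end{lemma}

\begin{proof}
We first find countably many internal sets $S$ of size $O(N)$ such that almost every $C_j$ is contained in one of the sets $(S-S)^{(j)}$. Local finiteness then follows from Proposition~\ref{prop:limit}.

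Choose a regular $i$ for which $C_i$ has a left-isolated point $x$, and put $X:=h_i(x)$. We can take $\sigma(i)$ arbitrarily close to $1$, so it is enough to treat $j$ with $\sigma(j)<\sigma(i)$. Let $D:=(A-X)\cap(0,X]$, which has size $O(N)$. Let $E$ be the set of $k$ for which $D$ meets $[2^k,2^{k+1})$. Let $\tau\in[0,\sigma(i)]$ be minimal such that $\{k\in E:\tau<\sigma(k)<\sigma(i)\}$ is null.

For almost every $j$ with $\tau<\sigma(j)<\sigma(i)$, no standard translate of $j$ lies in $E$. For each left-isolated $y\in C_j$, the second case of~\eqref{eq:dichotomy} must then hold with $Y=h_j(y)$. Since such $y$ are dense, we may take $S=P\cup(X-P)$ with $P=A\cap[g(X),X]$. This has size $O(N)$ because $i$ is regular.

Now let $0<\tau'<\tau$ be rational. There is a regular $k\in E$ with $\tau'<\sigma(k)<\sigma(i)$ for which $D\cap[2^{k-1},2^{k+2})$ is finite. Pick a point of $D^{(k)}\cap[1,2]$, let $d$ be the least element of $D$ over it, and put $X':=X+d$. Then $2^{-k}g(X')$ is not infinitesimal, and $A\cap(X',X'+2^k]$ is finite. So for almost every $j$ with $\sigma(j)<\tau'$ and each left-isolated $y\in C_j$, we have $X'+h_j(y)=a+b$ as in the second case of~\eqref{eq:dichotomy}. If $a\geq X$, then $b\leq2^{k+2}$. If $a<X$, then $b>g(X)$. Hence $a,b$ belong to
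$$P':=A\cap\left([g(X'),2^{k+2}]\cup[g(X),X']\right),$$
which has size $O(N)$, and we may take $S=P'\cup(X'-P')$. This proves local finiteness.

Finally, fix $j$, and let $x>0$ be an isolated point of $C$. There is an $\eps>0$ such that, for all left-isolated $y<\eps$, every alternative to $\{x,y\}$ lies in the compact set $M:=C\cap[\eps,x-\eps]$. Thus $x+(C\cap[0,\eps))\subseteq M+M$. Write $\partial$ for the set of limit points. By compactness, $\partial(M+M)\subseteq M+\partial M$. Since $x\in\partial(M+M)$, there is a letter below $x$. There are arbitrarily small isolated points, so $L$ accumulates at $0$. It follows that
$$x\in\partial\partial(M+M)\subseteq\partial(M+\partial M)\subseteq\partial M+\partial M\subseteq L+L.\qedhere$$
\end{proof}

Local finiteness has the following consequence, which we call \emph{grouping}. Each $z>0$ has only finitely many expressions as a sum of at most four letters. Furthermore, if $z'\geq0$ is small enough in terms of $z$, then in any expression of $z+z'$ as a sum of at most four letters, some of the letters add up to exactly $z$. Both claims follow by induction on the number of letters, since the largest letter belongs to a finite set and cannot exceed $z$.

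We write $z_1\succ z_2\succ\cdots$ when each number is chosen sufficiently small in terms of all earlier choices. An expression of $z_1+z_2+\cdots$ by at most four letters then splits into nonempty groups with sums $z_1,z_2,\ldots$.

Local finiteness also shows that sums of at most two letters cannot increase strictly to a finite limit. So every positive point of $C$ is left-isolated. For a letter $\alpha$, define its set of \emph{neighbors}
$$\Gamma(\alpha):=\{\beta\in L:\alpha+\beta\in C\}.$$
By grouping, the points of $C$ just to the right of $\alpha$ are precisely the points $\alpha+\beta$ with $\beta\in\Gamma(\alpha)$ small. In particular, $\Gamma(\alpha)$ accumulates at $0$.

\subsection{The key combinatorial step}
We now bound the spacing of letters and of neighbors. The next lemma depends on the requirement that summands be distinct; compare the ternary constructions in~\cite{CY,HY}.

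\begin{lemma}\label{lem:two}
For almost every $j$, every letter $\alpha$ is followed by a letter in $(\alpha,2\alpha]$. Hence every octave contains a letter.
\end{lemma}

\begin{proof}
Call $\alpha$ \emph{terminal} if $L\cap(\alpha,2\alpha]=\emptyset$. Then the only expression of $2\alpha$ by at most two letters is $\alpha+\alpha$. Choose $\alpha\succ\beta\succ\beta'$ with $\beta,\beta'\in\Gamma(\alpha)$. By grouping, an alternative to $\{\alpha+\beta,\alpha+\beta'\}$ consists of the four letters $\alpha,\alpha,\beta,\beta'$. It must be $\{2\alpha,\beta+\beta'\}$, so $2\alpha\in C$.

By recurrence, almost surely the existence of one terminal letter implies the existence of arbitrarily small ones. Choose terminal letters $\alpha_1\succ\alpha_2\succ\alpha_3$. For $i\neq k$, the only possible alternative to $\{2\alpha_i,2\alpha_k\}$ uses $\alpha_i+\alpha_k$ twice. So all the numbers $h_{ik}:=h(\alpha_i+\alpha_k)$ are defined, and~\eqref{eq:height} gives $h_{11}+h_{22}>2h_{12}$.

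On the other hand, each of $2\alpha_1+\alpha_2+\alpha_3$ and $\alpha_1+2\alpha_2+\alpha_3$ has exactly two representations in $C+C$. Applying~\eqref{eq:height} in both directions gives
$$h_{11}+h_{23}=h_{12}+h_{13},\qquad h_{22}+h_{13}=h_{12}+h_{23}.$$
Adding these yields $h_{11}+h_{22}=2h_{12}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
For almost every $j$ and every letter $\alpha$, every sufficiently small $\beta\in\Gamma(\alpha)$ is followed by an element of $\Gamma(\alpha)$ in $(\beta,4\beta]$.
\end{lemma}

\begin{proof}
Put $B:=\Gamma(\alpha)$ and $\overline B:=L\setminus B$. We first claim that if $\gamma\in\overline B$ is small, then $\Gamma(\gamma)$ and $B$ agree near $0$. Choose $\alpha\succ\gamma\succ\delta\succ\beta$ with $\delta\in\Gamma(\gamma)$ and $\beta\in B$. Since $\alpha+\gamma\notin C$, the alternative to $\{\alpha+\beta,\gamma+\delta\}$ is $\{\alpha+\delta,\gamma+\beta\}$. So $\delta\in B$ and $\beta\in\Gamma(\gamma)$, which proves the claim.

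Suppose first that every small element of $\overline B$ belongs to $B+B$. Let $\beta<\beta^+$ be small consecutive elements of $B$, and let $\lambda$ be the letter preceding $\beta^+$. Either $\lambda=\beta$ or $\lambda\in B+B$, and in both cases $\lambda\leq2\beta$. Lemma~\ref{lem:two} gives $\beta^+\leq4\beta$.

Otherwise choose $\alpha\succ\gamma_1\succ\gamma_2\succ\beta$ with $\gamma_1,\gamma_2\in\overline B\setminus(B+B)$ and $\beta\in B$. We show that $B$ meets $(\beta,2\beta]$. Suppose not. By the claim, $\gamma_1+\beta$ and $\gamma_2+\beta$ lie in $C$. The letters in an alternative to this pair form three groups, each of size at most two, with sums $\gamma_1,\gamma_2,2\beta$. The first two groups each contain a letter of $\overline B$. So does the third, unless it is $\beta,\beta$.

By the claim again, two letters of $\overline B$ from different groups cannot occur in the same summand. There are only two summands, so the third group is $\beta,\beta$. The other groups are then the single letters $\gamma_1,\gamma_2$, and they lie in different summands. This is the pair that we started with, a contradiction.
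\end{proof}

\subsection{Using the omissions}
So far we have not used the Ulam case. It enters only through the following lemma.

\begin{lemma}\label{lem:ulam}
In the Ulam case, for almost every $j$ there is no $\xi>0$ such that $L=\{\xi2^i:i\in\Z\}$ and, for distinct $i,k\in\{0,\ldots,13\}$, the point $\xi(2^i+2^k)$ lies in $C$ exactly when $i+k$ is odd.
\end{lemma}

\begin{proof}
Suppose otherwise. We suppress the factor $\xi$, and write $h_i:=h(2^i)$ and $h_{i,k}:=h(2^i+2^k)$. Each positive point of $C$ has at most two binary ones. Within our range of exponents, the sum of two points that each have two ones, and that share a one, has either two ones of opposite parity or three ones of equal parity. Here parity refers to the exponents.

Let $i\equiv k\not\equiv l\pmod2$ with $i\neq k$. It follows that the table below lists all representations by two positive points of $C$. The lower bounds on the exponents ensure that all carries occur within our range.
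\[
\begin{array}{lll}
2^i+2^k+2^l&(2\leq i,k,l\leq13):&\{2^i,\,2^k+2^l\},\ \{2^k,\,2^i+2^l\};\\
2^i+2^k&(3\leq i,k\leq13):&\{2^i,\,2^k\},\ \{2^{i-1},\,2^{i-1}+2^k\},\ \{2^{k-1},\,2^{k-1}+2^i\};\\
2^{i+1}&(3\leq i\leq12):&\{2^i,\,2^i\},\ \{2^{i-1},\,2^{i-1}+2^i\}.
\end{array}
\]
The sums in the first two rows are not in $C$. The first row and~\eqref{eq:height} give
\begin{equation}\label{eq:additive}
h_{i,l}-h_i=h_{k,l}-h_k.
\end{equation}
The second row gives $h_{i-1}+h_{i-1,k}\leq h_i+h_k$, possibly after exchanging $i$ and $k$. By~\eqref{eq:additive}, this says that $H:=h_{i-1}+h_{i-1,i}\leq2h_i$.

For such an $i\leq 12$, the third row shows that $H$ is the least sum of two distinct elements of $A$ lying over positive points with sum $2^{i+1}$, and that only one such pair attains it. The element $h_{i+1}$ has a representation in $A$. By minimality of $h_{i+1}$, neither summand lies over $0$, so $h_{i+1}\geq H$. Consequently no representation of $H$ has a summand over $0$ either. Thus $r_A(H)=1$, so $H\in A$ and
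\begin{equation}\label{eq:split}
h_{i+1}=h_{i-1}+h_{i-1,i}.
\end{equation}

In particular, \eqref{eq:split} holds for some index $i\in\{3,5\}$ and for some index $k\in\{10,12\}$. Combining it with~\eqref{eq:additive}, we obtain
$$h_{i+1,k+1}=h_{i-1,k+1}+h_{i-1,i}=h_{i+1,k-1}+h_{k-1,k}.$$
This element of $A$ has two representations, a contradiction.
\end{proof}

Let $F_\ell(j)$ count the points $y\in C_j\cap(0,2^{\ell-1})$ with $C_j\cap[y-4,y)=\emptyset$.

\begin{lemma}\label{lem:count}
Almost surely $\liminf_{\ell\to\infty}F_\ell(j)/\ell^2\geq1/4$. In the Ulam case the inequality is almost surely strict.
\end{lemma}

\begin{proof}
Let $\psi_k(j)$ count the points $y\in C_j\cap[1,4)$ with $C_j\cap[y-2^{-k},y)=\emptyset$. Put $\psi:=\liminf_k\psi_k/(2k)$. Then
$$F_\ell(j)\geq\frac12\sum_{m=2}^{\ell-3}\psi_{m-2}(j+m).$$
Apply the ergodic theorem and partial summation to the bounded function $\min\{n,\inf_{k\geq n}\psi_k/(2k)\}$, and let $n\to\infty$. This gives $\liminf F_\ell/\ell^2\geq\frac12\E[\psi\mid\mathcal I]$.

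Let $d_k(\alpha)$ count the octaves in $[2^{-k},1)$ that meet $\Gamma(\alpha)$. Lemma~\ref{lem:four} gives $d_k(\alpha)\geq k/2-O_\alpha(1)$. For small $\beta\in\Gamma(\alpha)$, the gap in $C$ before $\alpha+\beta$ is at least the gap in $L$ before $\beta$. By the ergodic theorem, the density of octaves containing a letter with relative gap less than $\eta$ tends to $0$ with $\eta$. Hence, using Lemma~\ref{lem:two},
\begin{equation}\label{eq:psi}
\psi\geq\liminf_{k\to\infty}\frac1{2k}\sum_{\alpha\in L\cap[1,4)}d_k(\alpha)\geq\frac14|L\cap[1,4)|\geq\frac12.
\end{equation}
This proves the first assertion.

Suppose that $\E[\psi\mid\mathcal I]=1/2$ on an invariant set of positive measure. Almost everywhere on this set, equality holds in~\eqref{eq:psi} at every translate of $j$. So each octave $[2^m,2^{m+1})$ contains exactly one letter $\alpha_m$. The sequence $\alpha_m/2^m$ is nonincreasing by Lemma~\ref{lem:two}, hence constant by recurrence. Thus $L=\{\xi2^m:m\in\Z\}$.

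Consider the graph on $L$ in which distinct neighbors are adjacent. If $\beta,\gamma$ are adjacent, then any third letter $\alpha$ is adjacent to one of them. Indeed, take a small $\delta\in\Gamma(\alpha)$. By uniqueness of binary expansions, an alternative to $\{\alpha+\delta,\beta+\gamma\}$ pairs $\alpha$ with $\beta$ or $\gamma$. So the graph is complete multipartite, and it has at least two parts.

Choose consecutive letters $\alpha,2\alpha$ in different parts. By Lemma~\ref{lem:four}, neither of these parts contains two consecutive small letters. By equality in~\eqref{eq:psi}, there are arbitrarily large $k$ for which each of the two parts contains $k/2-o(k)$ of the $k$ letters in $[2^{-k},1)$. So there are $14$ consecutive small letters in the union of the two parts, and they alternate between the parts. In the Ulam case this contradicts Lemma~\ref{lem:ulam}.
\end{proof}

\subsection{Clean-up}
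It remains to convert information about the sets $C_j$ into information about the masses $\mu_j$. Define
$$\rho(\tau):=\int_{\sigma(j)<\tau}\liminf_{\ell\to\infty}\min\left\{1,\frac{\sqrt{F_\ell(j)}}{\ell}\right\}\,dj\qquad(0<\tau<1).$$
By Lemma~\ref{lem:count}, we have $\rho(\tau)\geq\tau/2$, with strict inequality in the Ulam case. Densities of sets of octaves will refer to the octaves in $[2^{-k},1)$ as $k\to\infty$.

\begin{lemma}\label{lem:weights}
The following holds for almost every $i$, with $\mu:=\mu_i$ and $\rho:=\rho(\sigma(i))$. For every $\alpha\in L_i$ and $\eps>0$, the octaves containing some $\beta\in\Gamma(\alpha)$ with $\sqrt{\mu(\alpha)\mu(\beta)}\geq\rho-\eps$ have lower density at least $1/2$.
\end{lemma}

\begin{proof}
For a letter $z$, let $R(z)$ be the finite set of nonempty subsums of the expressions of $z$ by at most four letters. Let $\beta\in\Gamma(\alpha)$ be small, and put
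$$x:=\alpha+\beta,\qquad X:=h_i(x),\qquad Q:=R(\alpha)+R(\beta),\qquad Q^*:=Q\cup R(\alpha)\cup R(\beta).$$
Note that $x\in Q$. Since $Q\subseteq\bigcup_{u\in R(\alpha)}(u,u+\beta]$, we have $\mu(Q)\to0$ as $\beta\to0$. By grouping, each representation of $x$ by two positive points of $C_i$ is either $\{\alpha,\beta\}$ or has one point in $Q$ and the other in $Q^*$.

Fix a standard $\ell$, and consider $j$ with $\sigma(j)<\sigma(i)$. The set of such $j$ for which $A$ meets $[X+2^{j+1},X+2^{j+\ell}]$ has measure at most $\ell\mu(x)\leq\ell\mu(Q)$. Take any other $j$. The numbers $Y=h_j(y)$, for $y$ counted by $F_\ell(j)$, are $2^{j+1}$-separated and satisfy $2^{j+1}\leq g(Y)\leq Y\leq2^{j+\ell}$. So the second case of~\eqref{eq:dichotomy} holds for each of them, and
$$Y\in\big(A_\alpha-(X-A_\beta)\big)\cup\big(A_Q-(X-A_{Q^*})\big).$$
Here $A_Z$ denotes an internal set containing all elements of $A$ that lie over $Z$ at scale $i$. We can make $\st(|A_Z|/N)$ arbitrarily close to $\mu(Z)$. Two applications of Proposition~\ref{prop:bilinear} therefore give
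\begin{multline*}
\int_{\sigma(j)<\sigma(i)}\min\left\{1,\frac{\sqrt{F_\ell(j)}}{\ell}\right\}dj\\
\leq\ell\mu(Q)+\left(1+O(\ell^{-1/2})\right)\left(\sqrt{\mu(\alpha)\mu(\beta)}+\sqrt{\mu(Q)\mu(Q^*)}\right)+O\left(\sqrt{\mu(Q^*)/\ell}\right).
\end{multline*}

By Fatou's lemma, the left side is at least $\rho-o(1)$ as $\ell\to\infty$. Given $K$, choose $\ell$ large and then $\beta$ small. We conclude that $\sqrt{\mu(\alpha)\mu(\beta)}\geq\rho-\eps$ for every sufficiently small $\beta\in\Gamma(\alpha)$ with $\mu(R(\beta))\leq K$. By the ergodic theorem, the density of octaves containing a letter $\beta$ with $\mu(R(\beta))>K$ tends to $0$ as $K\to\infty$. Lemma~\ref{lem:four} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Take $i$ as in Lemma~\ref{lem:weights}, and let $0<\eps<\rho$. Choose a letter $\alpha$ whose mass $w:=\mu(\alpha)$ is within $\eps$ of the infimum over all letters. Lemma~\ref{lem:weights} shows that $w>0$, and by Lemma~\ref{lem:two} every octave has mass at least $w-\eps$.

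If $w\geq\rho-\eps$, then every octave has mass at least $\rho-2\eps$. Otherwise Lemma~\ref{lem:weights} shows that the average mass of an octave is at least
$$\frac12\left(\frac{(\rho-\eps)^2}{w}+w-\eps\right)\geq\rho-2\eps.$$
Letting $\eps\to0$ and using the ergodic theorem, we get $\E[\mu_i([1,2))\mid\mathcal I]\geq\rho(\sigma(i))$ almost surely. Now~\eqref{eq:mass} gives
$$\theta\geq\int_0^1\rho(\tau)\,d\tau\geq\frac14,$$
and the last inequality is strict in the Ulam case.
\end{proof}

\appendix

\section{Tightness of Theorem~\ref{thm:closed}}\label{apdx:closed}

The set $A=\{2^i+2^j:i,j\geq0,\ i+j\text{ odd}\}$ has $(1/4+o(1))(\log_2x)^2$ elements up to $x$. Consider a sum of two distinct elements. If they share no binary one, exchanging their odd exponents gives a second representation.

Otherwise the sum is $2^{m+1}+2^a+2^b$, where $a\neq b$ and $a\equiv b\equiv m+1\pmod2$. If $a=m+1$, the sum is $2^{m+2}+2^b\in A$, and likewise if $b=m+1$. In the remaining case the sum is $2^p+2^q+2^r$ with three distinct exponents of equal parity. Each positive exponent, say $p$, gives its own representation $(2^{p-1}+2^q)+(2^{p-1}+2^r)$, and at least two exponents are positive. So $A$ contains every $m$ with $r_A(m)=1$. Its consecutive elements have ratio at most $2$, so it has both of the properties used in~\cite{kravitz}.

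\section{Tightness of the exponent}\label{apdx:sparse}

We prove Theorem~\ref{thm:sparse}. Let $P:=\{2^i:i\geq0\}$. For $r\in\Z/2\Z$, let $P_r$ consist of the powers with exponent congruent to $r$, and let $Q_r$ be the set of sums of two distinct elements of $P_r$. Let $V$ be the set of positive integers with at most two binary ones. We will use the fact that
\begin{equation}\label{eq:twice}
r_V(m)\geq2\quad\text{for every $m\geq8$ with at most four binary ones.}
\end{equation}
For three or four ones, distribute the ones between the summands. For $m=2^i+2^j$ with $i>j$, a second representation is $2^{i-1}+(2^{i-1}+2^j)$ if $j<i-1$, and $2^{j-1}+(2^i+2^{j-1})$ if $j=i-1$. For powers of two, rescale $8=5+3=6+2$.

The plan is to work in $\Z\times\Z^2$ with many translates of subsets of $V$. Some translates regenerate one another according to Ulam's rule. Others spoil every unwanted sum, much as a complete sum-free set covers its complement (compare~\cite{HL}).

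\subsection{The blueprint}
We define a finite set $Y$ of \emph{nodes} in a rational vector space with a basis of formal symbols. Each node $y$ has a \emph{support} $V_y\subseteq V\cup\{0\}$. Start with the following nodes, where $p,s_r,t_{rv},g_k,h_k,\iota$ are symbols.
\[
\begin{array}{lll}
\text{nodes}&\text{supports}&\text{range}\\ \hline
p,\ \ p/2&V,\ \ P&\\
s_r,\ \ p-s_r&P_r,\ \ 3\cdot P_r&r\in\Z/2\Z\\
t_{rv},\ \ t_{rv}/2,\ \ p-t_{rv}&Q_r,\ \ P_r,\ \ P_{r+1}&r\in\Z/2\Z,\ v\in\{1,2\}\\
g_k,\ \ h_k,\ \ p+g_k,\ \ c_k:=p+g_k+h_k&\{0\},\ \ \{0\},\ \ V,\ \ V&1\leq k\leq22\cdot81^2\\
f\iota&\{0\}&f\in F
\end{array}
\]
Call the pair of symbols $g_k,h_k$ the $k$-th \emph{module}. No two nodes sum to $0$. Comparing coefficients shows that the only \emph{relations} $y'+y''=y$, apart from those among the nodes $f\iota$, are
\begin{gather*}
p=p/2+p/2=s_r+(p-s_r)=t_{rv}+(p-t_{rv}),\qquad t_{rv}=t_{rv}/2+t_{rv}/2,\\
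(p+g_k)=p+g_k,\qquad c_k=(p+g_k)+h_k.
\end{gather*}

Next we attach a \emph{loop} to each of the nodes $e=p/2,\ s_r,\ p-s_r,\ t_{rv}/2,\ p-t_{rv}$ in turn. Put $z_0:=0$ and $z_1:=e$, and take new symbols $z_2,\ldots,z_{14}$. The loop consists of the nodes
$$z_{a+2^b}-z_a\qquad(a\in\Z/15\Z,\ b\in\Z/4\Z),$$
one of which is $e$. If $b$ is even, the support is $V_e$. If $b$ is odd, it is $V_e$ with $P_0$ and $P_1$ interchanged.

If two new nodes have their sum or difference in the old vector space, then it is $0$ or $\pm e$. Since $0$ and $-e$ are not nodes, every new relation lies within the loop. Modulo $15$, a sum of two elements of $\{1,2,4,8\}$ is never $0$, and it lies in $\{1,2,4,8\}$ only if the two elements are equal. So it remains true that no two nodes sum to $0$. Also, each loop node with parameter $b$ is a sum in exactly one way, namely of two distinct loop nodes with parameter $b-1$.

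Let $n_y(m)$ count the unordered pairs of distinct elements $(v',y'),(v'',y'')$ with $y',y''\in Y$, $v'\in V_{y'}$, $v''\in V_{y''}$ and sum $(m,y)$.

\begin{lemma}\label{lem:blueprint}
For every node $y$ and all large $m$, we have $n_y(m)=1$ if and only if $m\in V_y$.
\end{lemma}

\begin{proof}
For a loop node, $n_y(m)$ counts ordered representations of $m$ by elements of a geometric progression. It equals $1$ exactly when $m$ is twice such an element, as required. The claim is immediate for $t_{rv}$, $p+g_k$, $c_k$ and the nodes with support $\{0\}$.

It remains to treat $y=p$. The relation $p/2+p/2$ contributes $1$ exactly when $m$ has two binary ones. The relations $s_r+(p-s_r)$ contribute the sums $2^i+3\cdot2^j$ with $i\equiv j\pmod2$. Those with $i=j$ give each large power of two once. Those with $i\neq j$ lie in one of the sets $Q_r+P_{r+1}$. The elements of these sets have three ones, and the relations involving $t_{r1}$ and $t_{r2}$ count each of them at least twice.
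\end{proof}

\subsection{Placing the nodes in the plane}
Call a node \emph{core} if its support is $V$. Define a linear map $\omega$ to $\R^2$ by
$$\omega(p):=(-24,-24),\qquad\omega(s_r)=\omega(t_{rv}):=\omega(p)/2,\qquad\omega(\iota):=0,$$
and by $\omega(z_a):=\omega(e)/2$ for the new symbols in the loop at $e$. Choose $\omega(g_k)=\omega(h_k)$ so that $\omega(c_k)$ takes each value in $\{-20,\ldots,60\}^2$ exactly $22$ times. Then $\omega(g_k)\in[2,42]^2$. All nodes are mapped into $[-24,60]^2$, and all non-core nodes into $[-12,42]^2$.

For a large integer $\ell$, choose a linear map $\pi=(\pi_1,\pi_2)$ with the following properties:
\begin{itemize}
\item $\pi(\iota)=(1,-1)$;
\item $\pi(y)\in\Z^2$ and $\|\pi(y)-\ell\omega(y)\|_\infty\leq\ell/10$ for every node $y$;
\item neither $\pi_1$ nor $\pi_2$ vanishes on a nonzero signed sum of at most $20$ nodes.
\end{itemize}
This is possible by giving the other symbols even coordinates that avoid a fixed number of hyperplanes.

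Let $Z$ be the set of vectors $\pm(y+y'-y'')$ with $y,y''\in Y$ and $y'\in Y\cup\{0\}$. Define
$$X_i:=\{x\in\Z:|x|\leq\ell,\ x\notin\pi_i(Z),\ 2x\notin\pi_i(Z)\},\qquad\mathsf X:=(X_1\times\{0\})\cup(\{0\}\times X_2).$$
The \emph{cell} of a node is $W_y:=\pi(y)+\mathsf X$ for $y=h_k$ and $y=c_k$, and $W_y:=\{\pi(y)\}$ otherwise. We write its elements as $\pi(y)+b$, and call $b$ the \emph{offset}. In each relation $y'+y''=y$, every point of $W_y$ has exactly one expression in $W_{y'}+W_{y''}$, and $W_{y'}+W_{y''}=W_y$.

\begin{lemma}\label{lem:cells}
The cells are disjoint, and $W_{y'}+W_{y''}$ meets $W_y$ only if $y'+y''=y$. Moreover, if $x\in[-39\ell,105\ell]^2\cap\Z^2$ satisfies $x_i\notin\pi_i(Y)$ for $i=1,2$, then $x\in W_{c_k}+W_{c_l}$ for some $k,l$.
\end{lemma}

\begin{proof}
Given at most three offsets, there is a coordinate $i$ in which at most one of them is nonzero. A nonzero offset coordinate cannot lie in $\pi_i(Z)$. So a coincidence of either of the first two kinds forces $\pi_i(y-y')=0$ or $\pi_i(y'+y''-y)=0$, respectively. The first sentence follows from the choice of $\pi$.

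For the second sentence, there are $11$ disjoint pairs $\{k,l\}$ with $\|x/\ell-\omega(c_k+c_l)\|_\infty\leq1/2$. Call a pair \emph{$i$-bad} if $x_i-\pi_i(c_k+c_l)\notin X_i$. This means that $x_i=\pi_i(\xi)$ for a vector $\xi=c_k+c_l+\zeta/\epsilon$ with $\zeta\in Z$ and $\epsilon\in\{1,2\}$. Such a $\xi$ involves at most five modules.

Suppose that another $i$-bad pair $\{k',l'\}$ avoids these modules. By the choice of $\pi$, we have $\xi-c_{k'}-c_{l'}=\zeta'/\epsilon'$ with $\zeta'\in Z$ and $\epsilon'\in\{1,2\}$. So $\zeta'$ has coefficient $-\epsilon'$ on all four symbols of the modules $k',l'$. Every node involves at most one module, with coefficients $0$ or $1$. This forces $\epsilon'=1$ and $\zeta'=y-c_{k'}-c_{l'}$ for a node $y$. But then $x_i=\pi_i(y)$, a contradiction.

Hence at most five pairs are $i$-bad for each $i$. Some pair is neither $1$-bad nor $2$-bad, and for this pair $x-\pi(c_k+c_l)\in X_1\times X_2\subseteq\mathsf X+\mathsf X$.
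\end{proof}

\subsection{Verifying the rule}
Let $\widetilde A:=\bigcup_{y\in Y}V_y\times W_y$. We claim that for all large $m$, a point $(m,x)$ belongs to $\widetilde A$ exactly when it has a unique representation by two distinct elements of $\widetilde A$.

If $x\in W_y$, then by Lemma~\ref{lem:cells} the number of representations is $n_y(m)$, and Lemma~\ref{lem:blueprint} applies. Suppose instead that $x$ is in no cell and that
$$(m,x)=(v,\pi(y)+b)+(v',\pi(y')+b')$$
is a representation. Then $y+y'\notin Y$, and $m$ has at most four binary ones. If $x$ lies in the sum of two core cells, then~\eqref{eq:twice} provides two representations.

Otherwise one of $y,y'$ is non-core, so $x\in[-39\ell,105\ell]^2$. Lemma~\ref{lem:cells} shows that $x_i\in\pi_i(Y)$ for some $i$. Thus $b_i+b_i'$ is a nonzero element of $\pi_i(Z)$. By the definition of $X_i$, the numbers $b_i,b'_i$ are nonzero and distinct. Both cells are therefore translates of $\mathsf X$, and the non-core one has support $\{0\}$, so $v\neq v'$. Exchanging $b$ and $b'$ gives a second representation. This proves the claim.

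Finally, choose an integer $R>400\ell+K$, and then a much larger integer $M$. The map
$$\Phi(m,x):=Mm+(R+1)x_1+Rx_2$$
is injective on $\Z\times[-200\ell,200\ell]^2$, which contains $\widetilde A$ and $\widetilde A+\widetilde A$. It sends $(0,\pi(f\iota))$ to $f$. It sends every other element of $\widetilde A$ above $K$, because the cells of $g_k$ and $h_k$ have positive coordinates.

So $A:=\Phi(\widetilde A)$ is a set of positive integers with $A\cap[1,K]=F$, and a large integer $n$ belongs to $A$ exactly when $r_A(n)=1$. Hence $A=\U(S)$ for any sufficiently long initial segment $S$ of $A$. Up to $m$, the sets $V$ and $Q_r$ have $(1/2+o(1))(\log_2m)^2$ and $(1/8+o(1))(\log_2m)^2$ elements, respectively, and the other supports have $O(\log m)$ elements. Therefore $|A\cap[1,x]|\sim\gamma(\log x)^2$ for some $\gamma>0$. This proves Theorem~\ref{thm:sparse}.

\end{document}
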